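\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vp}{\varphi}
\newcommand{\lt}{L^p(\mathcal M,\tau)}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\title{Twisting noncommutative $L^p$ spaces by summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification 46L52, 46M18, 46B70}

\begin{document}

\begin{abstract}
Cabello S\'anchez, Castillo, Goldstein and Su\'arez de la Fuente proved that a lazy, symmetric centralizer on $L^p(\R^+)$, with $1<p<\infty$, induces a bicentralizer on the $L^p$ space of every semifinite von Neumann algebra. Their argument rests on Kalton's representation of centralizers as derivations of complex interpolation scales.

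We give an elementary proof. The centralizer is evaluated at a single dyadic step function, and the required estimates follow from a summation by parts and a discrete Hardy inequality. No interpolation theorem is used, and the proof is valid for $0<p<\infty$.
\end{abstract}

\maketitle

\section*{Introduction}
This note is concerned with the construction of short exact sequences
\begin{equation}\label{ext}
0\longrightarrow \lt\longrightarrow X\longrightarrow \lt\longrightarrow 0
\end{equation}
of bimodules over a semifinite von Neumann algebra $\M$. The main theorem of Cabello S\'anchez, Castillo, Goldstein and Su\'arez de la Fuente \cite[Theorem 2]{ccgs} obtains them from commutative data: a lazy, symmetric centralizer on $L^p(\R^+)$, applied to operators through the spectral theorem, becomes a bicentralizer on $\lt$. Our purpose is to prove this directly from the definitions.

The model for that result is Kalton's theorem on the Schatten classes \cite[Theorem 8.3]{k-tams}. The proof in \cite{ccgs} splits the centralizer into real parts and invokes a deep result, \cite[Theorem 7.6]{k-tams}, to realize a multiple of each part as the derivation of a complex interpolation scale of symmetric spaces. The scale is then carried over to operators by the interpolation theorem of Dodds, Dodds and de Pagter \cite{ddp}, and the extremal analytic functions are carried over by conditional expectations. We know of no other proof for general semifinite algebras. For the Schatten classes, Kalton \cite{k-jfa} handled certain concrete centralizers by direct estimates, and Cabello S\'anchez \cite{c-schatten} extended the general theorem to $0<p<\infty$. Kalton--Peck spaces over arbitrary von Neumann algebras are constructed in \cite{c-kp}.

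Our starting point is that each estimate to be proved involves at most three operators. Their singular value functions have a common majorant, and below a fixed majorant a symmetric centralizer is, up to a bounded error, composition with \emph{one} scalar function. That function is a combination of truncations whose coefficients are controlled by the symmetry. Finally, if three operators add up to zero, then the sum of their truncations has both small rank and small norm.

The tools have well-known ancestors. Factoring through a common majorant is the usual way of showing that centralizers are quasi-linear; see \cite{k-memoir, c-schatten}. The cancellation between truncations is the mechanism behind the commutator theorems for the real method, due to Jawerth, Rochberg and Weiss \cite{jrw}; see Milman and Rochberg \cite{mr} and, for general weights, Mart\'{\i}n and Milman \cite{mm}. Decompositions into pieces of dyadic rank are the basis of Pietsch's approach to traces \cite{pietsch}, adapted to semifinite algebras by Levitina and Usachev \cite{lu}. What we add is the reduction of an arbitrary symmetric centralizer to this situation, in Lemma~\ref{local}.

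The paper is arranged as follows. Section 1 fixes the terminology. Section 2 contains two lemmas on functions, one on operators, and the proof of the theorem, which covers $0<p\leq 1$ at no extra cost. It ends with a complement, not needed for the theorem, on the hypothesis of laziness.

\section{Preliminaries}

\subsection{Centralizers}
Throughout, $0<p<\infty$. The spaces $L^p$, $L^\infty$ and $L^0$ (all measurable functions) are taken over $\R^+=(0,\infty)$ with Lebesgue measure $\lambda$, and null sets are ignored. A \emph{symmetric centralizer} on $L^p$ is a homogeneous map $\Phi:L^p\to L^0$ for which there are constants $Q,C,S$ such that
\begin{align}
\|\Phi(f+g)-\Phi f-\Phi g\|_p&\leq Q(\|f\|_p+\|g\|_p),\label{Q}\\
\|\Phi(af)-a\Phi f\|_p&\leq C\|a\|_\infty\|f\|_p,\label{C}\\
\|\Phi(f\circ v)-(\Phi f)\circ v\|_p&\leq S\|f\|_p\label{S}
\end{align}
for all $f,g\in L^p$, all $a\in L^\infty$ and all measure-preserving automorphisms $v$ of $\R^+$. It is \emph{lazy} if $\Phi f$ is always measurable for the $\sigma$-algebra generated by $f$, that is, if $\Phi f$ is a Borel function of $f$. The letter $K$ denotes constants that depend only on $p,Q,C,S$ and may change from line to line.

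An \emph{embedding} of a Borel set $A\subset\R^+$ is a measure-preserving isomorphism of $A$ onto a Borel subset of $\R^+$. The map $t\mapsto\lambda(A\cap(0,t))$ identifies $A$ with $(0,\lambda(A))$. Hence sets of equal measure, finite or not, are isomorphic, and $A$ embeds into $B$ whenever $\lambda(A)\leq\lambda(B)$.

\subsection{Measurable operators}
Let $\M$ be a von Neumann algebra with a faithful, normal, semifinite trace $\tau$. We need only basic facts of noncommutative integration, for which see \cite{nelson, fk, px}. The $\tau$-measurable operators form a Hausdorff topological $*$-algebra $\widetilde\M$ for convergence in measure. Writing $e^{|x|}$ for the spectral measure of $|x|$, the singular value function $\mu(x)$ of $x\in\widetilde\M$ is the nonincreasing function determined by
\begin{equation}\label{mu}
\mu(x)(t)\leq s\iff \tau\big(e^{|x|}(s,\infty)\big)\leq t\qquad(t>0,\ s\geq0).
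\end{equation}
The space $\lt$ consists of those $x$ for which
$$
\|x\|_p^p=\tau(|x|^p)=\int_0^\infty\mu(x)^p\,d\lambda
$$
is finite. It is a quasi-Banach bimodule, with $\|axb\|_p\leq\|a\|_\infty\|x\|_p\|b\|_\infty$, and its inclusion in $\widetilde\M$ is continuous. The \emph{rank} $\rk x=\tau(e^{|x|}(0,\infty))$ satisfies
\begin{equation}\label{rank}
\begin{gathered}
\rk(x+y)\leq\rk x+\rk y,\qquad \rk(axb)\leq\rk x,\\
\mu(x+a)(t)\leq\|a\|_\infty\quad\text{if }t\geq\rk x,
\end{gathered}
\end{equation}
for $x,y\in\widetilde\M$ and $a,b\in\M$; see \cite[Section 2]{fk}.

A \emph{bicentralizer} on $\lt$ is a homogeneous map $\Omega:\lt\to\widetilde\M$ that is quasi-linear, as in (\ref{Q}), and for which $\|\Omega(axb)-a\Omega(x)b\|_p$ is at most a constant times $\|a\|_\infty\|x\|_p\|b\|_\infty$. It gives a sequence (\ref{ext}) with
$$
X=\{(y,x)\in\widetilde\M\times\lt: y-\Omega x\in\lt\},
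$$
quasi-normed by $\|y-\Omega x\|_p+\|x\|_p$. Two maps $\Omega,\Omega'$ are \emph{equivalent} if $\|\Omega x-\Omega'x\|_p$ is at most a constant times $\|x\|_p$.

\section{The semifinite lifting theorem}

\subsection{Symmetric centralizers below a fixed majorant}
We first show that the value of a symmetric centralizer at $W$ determines its value, up to a bounded error, at every function that can be rearranged to lie under $W$.

\begin{lemma}\label{under}
Let $\Phi$ be a symmetric centralizer on $L^p$ and let $0\leq W\in L^p$. Put $H=\Phi(W)/W$ where $W>0$ and $H=0$ elsewhere. If $f$ vanishes off $A$ and $\sigma$ is an embedding of $A$ such that $|f|\leq W\circ\sigma$ on $A$, then
$$
\|\Phi f-f\cdot(H\circ\sigma)\|_p\leq K\|W\|_p,
$$
the product being understood as zero off $A$.
\end{lemma}

\begin{proof}
Assume first that $\sigma$ extends to an automorphism $v$ of $\R^+$. Write $f=a\cdot(W\circ v)$, where $|a|\leq1$ and $a$ vanishes wherever $f$ does. Then $\Phi f-f\cdot(H\circ\sigma)$ is the sum of
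$$
\Phi\big(a\cdot(W\circ v)\big)-a\,\Phi(W\circ v)\quad\text{and}\quad a\big(\Phi(W\circ v)-(\Phi W)\circ v\big),
$$
and (\ref{C}) and (\ref{S}) apply.

In general, split $A$ into two sets $A_1,A_2$ of equal, possibly infinite, measure. The complements of $A_i$ and of $\sigma(A_i)$ in $\R^+$ have infinite measure, so $\sigma|_{A_i}$ extends to an automorphism. Apply the first case to $f1_{A_1}$ and $f1_{A_2}$ and add the results, using (\ref{Q}) and $\|f\|_p\leq\|W\|_p$.
\end{proof}

By a \emph{majorant} we mean a nonincreasing sequence $w=(w_n)_{n\in\Z}$ of nonnegative numbers such that
$$
\|w\|=\Big(\sum_{n\in\Z}2^nw_n^p\Big)^{1/p}<\infty.
$$
In particular, $w_n\to0$ as $n\to+\infty$. A function $f\geq0$ is \emph{dominated} by $w$ if $\lambda\{f>w_n\}\leq2^n$ for all $n$.

\begin{lemma}\label{local}
Let $\Phi$ be a lazy, symmetric centralizer on $L^p$ and let $w$ be a majorant. There are scalars $(h_n)_{n\in\Z}$ with the following properties.
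\begin{itemize}
\item[(a)] The differences $d_n=h_{n-1}-h_n$ satisfy
$$
\Big(\sum_{n\in\Z}2^n|d_n|^pw_n^p\Big)^{1/p}\leq K\|w\|.
$$
\item[(b)] If $\vp(t)=t\sum_nh_n1_{(w_{n+1},w_n]}(t)$, then $\|\Phi f-\vp\circ f\|_p\leq K\|w\|$ for every $f\geq0$ dominated by $w$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $I_n=[2^{n+1},2^{n+2})$ and $W=\sum_nw_n1_{I_n}$, so that $\|W\|_p^p=2\|w\|^p$. By laziness, the function $H$ of Lemma~\ref{under} is constant on each $I_n$. Call its value there $h_n$.

(a) Let $g=\sum_nw_n1_{I_{n-1}}$, and let $\sigma$ be the embedding of $\R^+$ that translates each $I_{n-1}$ onto the left half of $I_n$. We have both $g\leq W$ and $g=W\circ\sigma$. By Lemma~\ref{under}, $gH$ and $g\cdot(H\circ\sigma)$ are both within $K\|w\|$ of $\Phi g$. Their difference is $\sum_nd_nw_n1_{I_{n-1}}$, and $\lambda(I_{n-1})=2^n$.

(b) The sets $A_n=\{w_{n+1}<f\leq w_n\}$ partition $\{f>0\}$, because $w_n\to0$ as $n\to+\infty$ and $\lambda\{f>w_n\}\to0$ as $n\to-\infty$. Since $\lambda(A_n)\leq2^{n+1}=\lambda(I_n)$, there is an embedding $\sigma$ of $\{f>0\}$ sending each $A_n$ into $I_n$. Then $f\leq W\circ\sigma$ and $f\cdot(H\circ\sigma)=\vp\circ f$, so Lemma~\ref{under} gives the estimate.
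\end{proof}

\subsection{From functions to operators}
The only inequality for operators that we need is a familiar form of Hardy's inequality. We include its proof.

\begin{lemma}\label{hardy}
Suppose $y_n\in\M$ and $\rk y_n\leq3\cdot2^n$ for $n\in\Z$. Then
$$
\Big\|\sum_{n\in\Z}y_n\Big\|_p\leq K\Big(\sum_{n\in\Z}2^n\|y_n\|_\infty^p\Big)^{1/p},
$$
and the series converges in $\lt$, whenever the right-hand side is finite.
\end{lemma}

\begin{proof}
By completeness it is enough to treat a finite sum $y=\sum_ny_n$. The terms with $n<m$ have total rank at most $3\cdot2^m$, so $\mu(y)(3\cdot2^m)\leq\sum_{i\geq0}\|y_{m+i}\|_\infty$ by (\ref{rank}). As $\mu(y)$ is nonincreasing,
$$
\|y\|_p^p\leq3\sum_{m\in\Z}2^m\Big(\sum_{i\geq0}\|y_{m+i}\|_\infty\Big)^p.
$$
For $r=\min(1,p)$, the $r$-th power of the $\ell^p$ quasi-norm is subadditive. Hence
$$
\|y\|_p^r\leq\sum_{i\geq0}\Big(3\sum_m2^m\|y_{m+i}\|_\infty^p\Big)^{r/p}
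=\sum_{i\geq0}2^{-ir/p}\Big(3\sum_n2^n\|y_n\|_\infty^p\Big)^{r/p}.\qedhere
$$
\end{proof}

We now recall the construction of \cite{ccgs}. Let $x\in\lt$ have polar decomposition $x=u|x|$, and let $\M_{|x|}$ be the von Neumann algebra generated by the spectral projections of $|x|$. Choose a trace-preserving $*$-homomorphism $\xi$ of $\M_{|x|}$ onto a weak* closed subalgebra of $L^\infty$, and extend it by continuity to the closure $\widetilde\M_{|x|}$ of $\M_{|x|}$ in $\widetilde\M$. Given a lazy, symmetric centralizer $\Phi$, set
\begin{equation}\label{def}
\Phi_\tau(x)=u\cdot\xi^{-1}\big(\Phi(\xi(|x|))\big).
\end{equation}

This is a formula in the functional calculus. For a Borel function $\psi:[0,\infty)\to\mathbb C$ with $\psi(0)=0$, write $\psi[x]=u\psi(|x|)$. Put $f=\xi(|x|)$. Since $\tau$ is faithful, $\xi$ is an isomorphism onto its range, and so it sends $e^{|x|}(B)$ to $1_B\circ f$ for every Borel set $B\subset\R^+$. Therefore
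\begin{equation}\label{dist}
\tau\big(e^{|x|}(B)\big)=\lambda\{f\in B\}\qquad\text{and}\qquad\|\psi[x]\|_p=\|\psi\circ f\|_p.
\end{equation}
By laziness there is such a $\psi$ with $\Phi f=\psi\circ f$ on $\{f>0\}$. As $u$ annihilates the kernel of $x$, formula (\ref{def}) says that $\Phi_\tau(x)=\psi[x]$. The $\tau$-measurability of this operator will be checked in the course of the proof.

For $1<p<\infty$, the following is \cite[Theorem 2]{ccgs}.

\begin{theorem}\label{main}
Let $0<p<\infty$, let $\Phi$ be a lazy, symmetric centralizer on $L^p$, and let $(\M,\tau)$ be a semifinite von Neumann algebra. For each $x\in\lt$ choose $\xi$ as above, depending only on $\M_{|x|}$. Then {\rm(\ref{def})} defines a bicentralizer $\Phi_\tau:\lt\to\widetilde\M$, and any two choices of the homomorphisms $\xi$ give equivalent bicentralizers. All the constants depend only on $p,Q,C$ and $S$.
\end{theorem}

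\begin{proof}
Let $x_1,x_2,x_3\in\lt$ and let $a_j,b_j\in\M$ be contractions. We shall prove that
\begin{equation}\label{three}
\sum_{j=1}^3a_jx_jb_j=0\quad\Longrightarrow\quad
\Big\|\sum_{j=1}^3a_j\Phi_\tau(x_j)b_j\Big\|_p\leq K\sum_{j=1}^3\|x_j\|_p,
\end{equation}
where each $\Phi_\tau(x_j)$ may be computed with its own, arbitrary, $\xi_j$. This suffices. Indeed, $\Phi_\tau$ is homogeneous because $\Phi$ is and $\M_{|cx|}=\M_{|x|}$ for $c\neq0$. The relation $(x+y)-x-y=0$ gives quasi-linearity. The relation $(axb)-a\cdot x\cdot b=0$ gives the bimodule estimate for contractions, and hence for all $a,b$. The relation $x-x=0$, with two different homomorphisms, gives the equivalence.

Put $w_n=\max_j\mu(x_j)(2^n)$. Comparing $\mu(x_j)(2^n)$ with the values of $\mu(x_j)$ on $[2^{n-1},2^n]$, we see that $w$ is a majorant with
\begin{equation}\label{w}
\|w\|^p\leq2\sum_j\|x_j\|_p^p.
\end{equation}
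Take $h_n,d_n$ and $\vp$ from Lemma~\ref{local}. By (\ref{mu}) and (\ref{dist}), each $f_j=\xi_j(|x_j|)$ is dominated by $w$. Thus, writing $\Phi_\tau(x_j)=\psi_j[x_j]$ as above, we have
\begin{equation}\label{close}
\|(\psi_j-\vp)[x_j]\|_p\leq\|\Phi f_j-\vp\circ f_j\|_p\leq K\|w\|.
\end{equation}

Next we sum by parts. For $m\geq1$ let
$$
\vp_m(t)=h_mt+\sum_{-m<n\leq m}d_n\,t\,1_{(w_n,\infty)}(t),
\qquad \varepsilon_m=\sum_{n>m}|d_n|w_n.
$$
Lemma~\ref{local}(a) gives $|d_n|w_n\leq K\|w\|2^{-n/p}$, so $\varepsilon_m\to0$. Let $w_{k+1}<t\leq w_k$. If $|k|\leq m$, the sum telescopes and $\vp_m(t)=h_kt=\vp(t)$. If $k>m$, then $|\vp(t)-\vp_m(t)|=|h_k-h_m|t\leq\varepsilon_m$, since $t\leq w_n$ for $n\leq k$. Consequently
$$
|\vp-\vp_m|\leq\varepsilon_m\ \text{ on }[0,w_{-m}],\qquad\text{while}\qquad
\tau\big(e^{|x_j|}(w_{-m},\infty)\big)\leq2^{-m}.
$$
It follows that $\vp[x_j]$ is $\tau$-measurable and that $\vp_m[x_j]\to\vp[x_j]$ in measure. In view of (\ref{close}), $\Phi_\tau(x_j)$ is $\tau$-measurable as well.

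Now assume that $\sum_ja_jx_jb_j=0$, and set
$$
s_n=\sum_ja_j\,x_je^{|x_j|}(w_n,\infty)\,b_j=-\sum_ja_j\,x_je^{|x_j|}[0,w_n]\,b_j.
$$
The first expression shows that $\rk s_n\leq3\cdot2^n$, and the second that $\|s_n\|_\infty\leq3w_n$. The terms containing $h_m$ cancel, so
$$
\sum_ja_j\vp_m[x_j]b_j=\sum_{-m<n\leq m}d_ns_n.
$$
As $m\to\infty$, the left-hand side converges in measure to $\sum_ja_j\vp[x_j]b_j$. By Lemmas~\ref{hardy} and~\ref{local}(a), the right-hand side converges in $\lt$, and
$$
\Big\|\sum_ja_j\vp[x_j]b_j\Big\|_p\leq K\Big(\sum_n2^n|d_n|^pw_n^p\Big)^{1/p}\leq K\|w\|.
$$
Together with (\ref{close}) and (\ref{w}), this proves (\ref{three}).
\end{proof}

\subsection{The role of laziness}
For $1<p<\infty$, it is deduced from Kalton's representation theorem in \cite[Lemma 4]{ccgs} that laziness can always be arranged. This too follows from Lemma~\ref{under}, so the whole passage from a symmetric centralizer to a sequence (\ref{ext}) is elementary.

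\begin{proposition}
For $0<p<\infty$, each symmetric centralizer $\Phi$ on $L^p$ is equivalent to one that is symmetric and lazy.
\end{proposition}

\begin{proof}
We first obtain Lemma~\ref{local}(b) without laziness, keeping the notation of its proof. For $0\leq\theta<1$, let $\rho_\theta$ rotate each interval $I_n$ by the fraction $\theta$ of its length. Since $W\circ\rho_\theta=W$, two applications of Lemma~\ref{under} give $\|W\cdot(H-H\circ\rho_\theta)\|_p\leq K\|w\|$. Integrating the $p$-th power in $\theta$, we get
$$
\sum_n\frac{w_n^p}{\lambda(I_n)}\int_{I_n}\int_{I_n}|H(s)-H(t)|^p\,ds\,dt\leq K\|w\|^p.
$$
Choose $t_n\in I_n$ at which the inner integral does not exceed its mean, and put $h_n=H(t_n)$ and $H'=\sum_nh_n1_{I_n}$. Then $\|W\cdot(H-H')\|_p\leq K\|w\|$. In the proof of Lemma~\ref{local}(b) we had $f\leq W\circ\sigma$, so $f\cdot(H\circ\sigma)$ is within $K\|w\|$ of $f\cdot(H'\circ\sigma)=\vp\circ f$, as required.

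Apply this to a normalized $g\geq0$, with $w_n=\mu(g)(2^n)$. We obtain a Borel function $\vp_g$ such that $\|\Phi g-\vp_g\circ g\|_p\leq K$. Define $\Psi(0)=0$ and
$$
\Psi(f)=\|f\|_p\,\sgn(f)\,(\vp_g\circ g),\qquad\text{where } g=|f|/\|f\|_p.
$$
This map is homogeneous and lazy, and $\|\Phi f-\Psi f\|_p\leq K\|f\|_p$ by (\ref{C}). It therefore inherits (\ref{Q}), (\ref{C}) and (\ref{S}), with new constants.
\end{proof}

\end{document}
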